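\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[2]{\medskip\noindent #1. \textit{#2}}

\title{Maximal $L^p$-regularity for backward stochastic\\ variational inequalities and convex gradient flows}
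\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider, in a Hilbert space and on a random time interval, the multivalued backward equation
\[
-\mathrm{d}Y_t+U_t\dd Q_t=F_t\dd Q_t-Z_t\dd W_t,\qquad U_t\in\partial\varphi(Y_t),\qquad Y_\tau=\eta,
\]
where $\varphi$ is an arbitrary convex lower semicontinuous function. We prove that $U$ inherits the $L^p$-integrability of $F$ for $1<p\le2$, with a universal constant and a weak type bound at $p=1$. This fails for every $p>2$, even in the plane. For deterministic data the whole range is available: every convex gradient flow in a Hilbert space has maximal $L^p$-regularity for all $1<p<\infty$. If the resolvent is also an $L^1$-contraction, the estimates hold in $L^p$ of space and time. These are nonlinear counterparts of the theorems of de~Simon and Lamberton.

As applications, we obtain $L^p$-estimates for quasilinear backward stochastic partial differential equations, and the bound $\|\partial_tu\|_{L^p}\le C_p\|f\|_{L^p}$, $1<p<\infty$, for the parabolic $q$-Laplace equation and the total variation flow.
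\end{abstract}

\section{Introduction}

This paper is about the size of the feedback process $U$ in the backward stochastic variational inequality (BSVI for short)
\begin{equation}\label{bsvi}
\begin{cases}
\displaystyle Y_t+\int_{t\wedge\tau}^{\tau}U_s\dd Q_s=\eta+\int_{t\wedge\tau}^{\tau}F_s\dd Q_s-\int_{t\wedge\tau}^{\tau}Z_s\dd W_s,\qquad t\ge0,\\[8pt]
U_t\in\partial\varphi(Y_t).
\end{cases}
\end{equation}
Here $\varphi$ is a convex lower semicontinuous (l.s.c.) function on a Hilbert space $H$, $W$ is a cylindrical Wiener process, $\tau$ is a stopping time and $Q$ is a continuous increasing process. When the data are deterministic and $Q_t=t$, reversing time turns \eqref{bsvi} into the gradient flow
\begin{equation}\label{flow}
u'(t)+U(t)=f(t),\qquad U(t)\in\partial\varphi(u(t)),\qquad u(0)=u_0 .
\end{equation}
One speaks of \emph{maximal $L^p$-regularity} when the $L^p$-norm of $U$ is controlled by the $L^p$-norm of the forcing term and by the terminal (or initial) value.

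For $p=2$ and equation \eqref{flow}, this is a classical theorem of H.~Br\'ezis \cite[Theorem 3.6]{Br73}. It follows from the chain rule for $\varphi(u(t))$. After the work of Pardoux and Peng \cite{PP90} on nonlinear backward equations, Pardoux and R\u{a}\c{s}canu obtained the same estimate for BSVIs, first in finite dimension \cite{PR98} and then in Hilbert spaces \cite{PR99}. Random terminal times were treated by Darling and Pardoux \cite{DP97}, and $L^p$ data by Briand, Delyon, Hu, Pardoux and Stoica \cite{BDHPS}, in both cases without the multivalued term.

Our starting point is the article of Maticiuc and R\u{a}\c{s}canu \cite{MR15} on BSVIs with a random horizon and Stieltjes integrals. They construct $U$ in $L^2$ when $\E\varphi(\eta)<\infty$ and the data satisfy further boundedness conditions. When one of these conditions is dropped, they pass to a variational formulation from which $U$ has been eliminated. This formulation was carried over to $L^p$ data in \cite{Ra18,MR21}. In all these works on BSVIs, the bound on $U$ itself is the quadratic one given by the chain rule.

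For linear equations much more is known. By de~Simon's theorem \cite{dS64}, generators of analytic semigroups on Hilbert spaces have maximal $L^p$-regularity for all $1<p<\infty$. By Lamberton's theorem \cite{La87}, if the semigroup acts on an $L^2$ space and is also contractive in $L^1$ and $L^\infty$, the estimate holds in $L^p$ of space and time. The proofs use singular integrals and Fourier multipliers, which are not available for \eqref{bsvi} or \eqref{flow}. For the parabolic $q$-Laplace equation there is a Calder\'on--Zygmund theory for the spatial gradient (Acerbi and Mingione \cite{AM07}) and a second-order theory for $L^2$ data (Cianchi and Maz'ya \cite{CM20}). We know of no earlier maximal regularity result for general convex potentials with $p\ne2$, even in the deterministic case.

We determine the range of exponents for both equations.
\begin{enumerate}
\item[(i)] The BSVI \eqref{bsvi} has maximal $L^p$-regularity for $1<p\le2$ and satisfies a weak type $(1,1)$ estimate (Theorems \ref{th-main} and \ref{th-exist}). The constants do not depend on $H$, $\varphi$, $\tau$ or $Q$.
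\item[(ii)] The gradient flow \eqref{flow} has maximal $L^p$-regularity for every $1<p<\infty$, and we characterize the admissible initial values (Theorem \ref{th-det}).
\item[(iii)] If $H$ is an $L^2$ space and the resolvent of $\partial\varphi$ is an $L^1$-contraction, the estimates in (i) and (ii) hold with $L^p$-norms in the space variable as well. This covers the nonlinear Dirichlet forms of \cite{BC91,CG03}, with no regularity assumption on coefficients.
\item[(iv)] In the stochastic case the bound $p\le2$ is sharp. There are a convex function on $\R^2$ and a bounded $F$ such that, with $\eta=0$, the process $U$ belongs to no $L^p$ with $p>2$ (Theorem \ref{th-counter}).
\end{enumerate}

The method is to apply the chain rule to the truncated potentials
\[
u\longmapsto\inf_w\big\{\varphi(u-w)+\lambda\|w\|_{L^1}\big\},\qquad\lambda>0,
\]
instead of $\varphi$. Their gradients play the part of the bounded component in a Calder\'on--Zygmund decomposition of $U$ at height $\lambda$. For $p<2$ we use these functions themselves. They are convex, so the martingale term has a favourable sign. For $p>2$ we use their differences with $\varphi$, which are not convex, and this is where the two equations part.

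Several ingredients are borrowed. The truncation is the Pasch--Hausdorff envelope of convex analysis \cite{BaCo}. The view of Calder\'on--Zygmund decompositions as near-minimizers of $K$-functionals is developed by Kislyakov and Kruglyak \cite{KK13}. An obstacle problem replaces this decomposition in the dimension-free weak type bound of Ouyang, Spector and Stockdale \cite{OSS} for the Riesz transform. Testing against sign functions is the $L^1$ technique of Br\'ezis and Strauss \cite{BS73}, and the last step for $p>2$ is a good-$\lambda$ argument in the manner of Burkholder \cite{Bu73}.

The plan is the following. Section \ref{sec2} gives the framework, the assumptions and the key lemma on truncated potentials. Section \ref{sec3} proves maximal regularity and the existence of strong solutions for $p\le2$. Section \ref{sec4} deals with $p>2$. Applications to partial differential equations are in Section \ref{sec5}. Three standard facts on backward equations are collected in the Appendix.

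\section{Preliminaries}\label{sec2}

\subsection{Infinite dimensional framework}

Let $(X,\Sigma,m)$ be a $\sigma$-finite measure space and $H_0$ a real separable Hilbert space, with norm $|\cdot|$ and scalar product $x\cdot y$. We put $H=L^2(X;H_0)$ and assume that $H$ is separable. Its norm and scalar product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. For $u\in H$, we denote by $\|u\|_p\in[0,\infty]$ the norm of $L^p(X;H_0)$. We write $\sgn x=x/|x|$ for $x\neq0$, and $\sgn0=0$.

If $X$ is a single point of mass one, then $H=H_0$ is an arbitrary separable Hilbert space and all the norms $\|\cdot\|_p$ coincide. We call this \emph{the abstract case}.

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $H_1$, and let $(\F_t)$ be its augmented filtration. We denote by $\mathcal S^p$ the space of adapted $H$-valued processes, continuous on $[0,\infty]$, with $\E\sup_t\|Y_t\|^p<\infty$. We denote by $\Lambda^p$ the space of progressively measurable processes, with values in the Hilbert--Schmidt operators from $H_1$ to $H$, such that $\E(\int_0^\infty\|Z_t\|^2\dd t)^{p/2}<\infty$.

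\subsection{Assumptions and definitions}

The following assumptions are in force throughout.
\begin{enumerate}
\item[(A$_1$)] \emph{$\tau:\Omega\to[0,\infty]$ is a stopping time, and $Q$ is a continuous, adapted, nondecreasing process with $Q_0=0$ and $Q_\tau<\infty$ a.s.}
\item[(A$_2$)] \emph{$\eta$ is an $\F_\tau$-measurable random variable and $F$ is a progressively measurable process, both with values in $H$.}
\item[(A$_3$)] \emph{$\varphi:H\to[0,\infty]$ is convex and l.s.c., and $\varphi(0)=0$.}
\item[(A$_4$)] \emph{The resolvents $J_\eps=(I+\eps\partial\varphi)^{-1}$, $\eps>0$, satisfy}
\[
\|J_\eps u-J_\eps v\|_1\le\|u-v\|_1,\qquad u,v\in H.
\]
\end{enumerate}
In the abstract case (A$_4$) is automatic. Other cases are given in Section \ref{sec5}.

We replace $Q$ by $Q_{\cdot\wedge\tau}$, so that all integrals can be extended to $+\infty$. Let $\nu=\mathrm{d}\PP\otimes\mathrm{d}Q$, and let $L^p_Q$ be the space of progressively measurable $H$-valued processes with $\E\int_0^\infty\|U_t\|^p\dd Q_t<\infty$.

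\begin{definition}
A \emph{strong solution} of \eqref{bsvi} is a triple $(Y,Z,U)$ such that $(Y,Z)\in\mathcal S^p\times\Lambda^p$ for some $p>1$, $U$ is progressively measurable, $\int_0^\infty(\|U_t\|+\|F_t\|)\dd Q_t<\infty$ a.s., $U_t\in\partial\varphi(Y_t)$ $\nu$-a.e., and, a.s.,
\[
Y_t+\int_t^\infty U_s\dd Q_s=\eta+\int_t^\infty F_s\dd Q_s-\int_t^\infty Z_s\dd W_s,\qquad t\ge0.
\]
A \emph{strong solution} of \eqref{flow} on $[0,T]$ is a function $u\in W^{1,1}(0,T;H)$ which satisfies \eqref{flow} a.e.
\end{definition}

Since $\eta$ is $\F_\tau$-measurable, a strong solution satisfies $(Y_t,Z_t)=(\eta,0)$ after $\tau$. Since $\partial\varphi$ is monotone, Lemma \ref{lem-apriori} of the Appendix shows that there is at most one.

Let $\varphi_\eps(u)=\inf_v\{\varphi(v)+\frac1{2\eps}\|u-v\|^2\}$ be the Moreau--Yosida regularization. We use the following standard properties (see \cite{Br73,BaCo}):
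\begin{equation}\label{yosida}
\begin{array}{rl}
\text{(a)}&\nabla\varphi_\eps=\eps^{-1}(I-J_\eps)\text{ is $\eps^{-1}$-Lipschitz, and }\nabla\varphi_\eps(u)\in\partial\varphi(J_\eps u);\\[3pt]
\text{(b)}&J_\eps\text{ is nonexpansive, }J_\eps0=0,\text{ and }J_\eps u\to u\text{ for }u\in\overline{\Dom\varphi};\\[3pt]
\text{(c)}&\varphi_\eps\uparrow\varphi\text{ as }\eps\downarrow0,\quad(\varphi_\eps)_h=\varphi_{\eps+h},\quad\frac{\mathrm d}{\mathrm d\eps}\varphi_\eps(u)=-\frac12\|\nabla\varphi_\eps(u)\|^2;\\[3pt]
\text{(d)}&\|\nabla\varphi_\eps(u)\|\text{ is nonincreasing in $\eps$, and at most $\|b\|$ if }b\in\partial\varphi(u).
\end{array}
\end{equation}

\subsection{The truncated potentials}

For $\eps,\lambda>0$ we define
\[
\varphi_\eps^\lambda(u)=\inf_{w\in H}\big\{\varphi_\eps(u-w)+\lambda\|w\|_1\big\},\qquad
\varphi^\lambda(u)=\lim_{\eps\downarrow0}\varphi_\eps^\lambda(u).
\]
The limit is increasing, and
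\begin{equation}\label{trivial}
0\le\varphi_\eps^\lambda\le\varphi_\eps,\qquad \varphi_\eps^\lambda\le\varphi^\lambda\le\min\{\varphi,\lambda\|\cdot\|_1\}.
\end{equation}
The size of the terminal or initial value is measured by
\[
\T_p(u)=\begin{cases}
\displaystyle p(2-p)\int_0^\infty\lambda^{p-3}\varphi^\lambda(u)\dd\lambda,&1<p<2,\\[8pt]
2\varphi(u),&p=2,\\[4pt]
\displaystyle p(p-2)\int_0^\infty\lambda^{p-3}\big(\varphi(u)-\varphi^\lambda(u)\big)\dd\lambda,&p>2,
\end{cases}
\]
with $\T_p(u)=\infty$ if $p>2$ and $\varphi(u)=\infty$. Note that $\T_p(0)=0$. For $1<p<2$, \eqref{trivial} gives $\T_p(u)\le\frac p{p-1}\varphi(u)^{p-1}\|u\|_1^{2-p}$.

In the abstract case, the next lemma identifies $\{\T_p<\infty\}$ with one of the interpolation classes of D.~Br\'ezis \cite{DB73}.

\begin{lemma}\label{lem-trace}
In the abstract case, for every $1<p<\infty$,
\begin{equation}\label{trace}
\T_p(u)=\int_0^\infty\|\nabla\varphi_h(u)\|^p\dd h .
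\end{equation}
This is finite if and only if the integral over $(0,1)$ is finite, and then $u\in\overline{\Dom\varphi}$. Moreover, $\T_p(J_ku)\le\T_p(u)$ for $p\le2$ and $k>0$.
\end{lemma}

\begin{proof}
Put $r(h)=\|\nabla\varphi_h(u)\|$. Since $\varphi_h(u)\le\|u\|^2/(2h)$, property \eqref{yosida}(c) gives $\varphi_\eps(u)=\frac12\int_\eps^\infty r(h)^2\dd h$. We have $\lambda\|w\|=\inf_{h>0}\{\frac1{2h}\|w\|^2+\frac h2\lambda^2\}$, and $r$ is nonincreasing. Therefore
\begin{equation}\label{infformula}
\varphi^\lambda_\eps(u)=\inf_{h>0}\Big\{\varphi_{\eps+h}(u)+\frac h2\lambda^2\Big\}=\frac12\int_\eps^\infty\min\{r(h),\lambda\}^2\dd h .
\end{equation}
Let $\eps\downarrow0$ and integrate in $\lambda$, using
\begin{equation}\label{mellin}
\int_0^\infty\lambda^{p-3}\min\{r,\lambda\}^2\dd\lambda=\frac{2r^p}{p(2-p)}\ \ (p<2),\quad
\int_0^r\lambda^{p-3}(r^2-\lambda^2)\dd\lambda=\frac{2r^p}{p(p-2)}\ \ (p>2).
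\end{equation}
This yields \eqref{trace}. The second assertion follows from $\operatorname{dist}(u,\Dom\varphi)\le h\,r(h)\le\|u\|$.

Finally, $\varphi(J_kv)\le\varphi(v)$ and $J_k$ is nonexpansive, so $\varphi_h(J_ku)\le\varphi_h(u)$ for all $h$. By \eqref{infformula}, $\varphi^\lambda(J_ku)\le\varphi^\lambda(u)$, which gives the last assertion.
\end{proof}

All our estimates rest on the following decomposition.

\begin{lemma}\label{lem-key}
Let $\eps,\lambda>0$. The function $\varphi^\lambda_\eps$ is convex and has a Lipschitz gradient. For $u\in H$, put
\[
U=\nabla\varphi_\eps(u),\qquad a=\nabla\varphi_\eps^\lambda(u),\qquad D=U-a .
\]
Then $|a|\le\lambda$ a.e., and:
\begin{enumerate}
\item[\rm(a)] $\langle a,D\rangle\ge0$;
\item[\rm(b)] $\displaystyle\langle a,U\rangle\ge\frac12\int_X\min\{|U|,\lambda\}^2\dd m$;
\item[\rm(c)] $\displaystyle\lambda\|D\|_1\le\frac2{1-\theta}\,\big\|(|U|-\theta\lambda)^+\big\|_2\,\|D\|$ for every $\theta\in(0,1)$.
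\end{enumerate}
\end{lemma}

\begin{proof}
The infimum defining $\varphi^\lambda_\eps$ need not be attained, so we first make it coercive. For $\kappa\in[0,1]$ put
\[
g_\kappa=\varphi_\eps+\frac\kappa2\|\cdot\|^2,\qquad\psi_\kappa(u)=\inf_w\{g_\kappa(u-w)+\lambda\|w\|_1\},\qquad L=1+\eps^{-1}.
\]

\step{A}{Regularity.} The function $\psi_\kappa$ is convex and $0\le\psi_\kappa\le g_\kappa$, so it is continuous. The function $\psi_\kappa-\frac L2\|\cdot\|^2$ is an infimum of concave functions, so it is concave. Hence $\psi_\kappa$ has an $L$-Lipschitz gradient.

As $\kappa\downarrow0$, we have $\psi_\kappa\downarrow\psi_0=\varphi^\lambda_\eps$. For every $h\in H$,
\[
\psi_0(u)+\langle\nabla\psi_0(u),h\rangle\le\psi_\kappa(u+h)\le\psi_\kappa(u)+\langle\nabla\psi_\kappa(u),h\rangle+\frac L2\|h\|^2 .
\]
Optimizing in $h$ gives $\|\nabla\psi_\kappa(u)-\nabla\psi_0(u)\|^2\le2L(\psi_\kappa(u)-\psi_0(u))\to0$. Also $\nabla g_\kappa(u)\to\nabla\varphi_\eps(u)$.

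The bound $|a|\le\lambda$ and the inequalities (a)--(c) are preserved when $(U,a)$ converges in $H\times H$; for (c) this uses Fatou's lemma. It is therefore enough to prove them for $\kappa>0$, with $U=\nabla g_\kappa(u)$ and $a=\nabla\psi_\kappa(u)$.

\step{B}{The obstacle problem.} For $\kappa>0$ the infimum is attained at some $w\in H$ with $\|w\|_1<\infty$. The function $g_\kappa(\cdot-w)+\lambda\|w\|_1$ lies above $\psi_\kappa$ and touches it at $u$. Hence $a=\nabla g_\kappa(u-w)$.

The optimality of $w$ means that $\lambda\|w'\|_1\ge\lambda\|w\|_1+\langle a,w'-w\rangle$ for all $w'\in H$. Taking $w'=0$ and $w'=2w$ gives $\langle a,w\rangle=\lambda\|w\|_1$. Then $\langle a,w'\rangle\le\lambda\|w'\|_1$ for all $w'$. Thus
\[
|a|\le\lambda\ \text{ a.e.},\qquad a=\lambda\sgn w\ \text{ a.e. on }\Gamma:=\{w\ne0\}.
\]
In particular $m(\Gamma)<\infty$, because $a\in H$. By \eqref{yosida}(a),
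\[
D=(\eps^{-1}+\kappa)w-\eps^{-1}z,\qquad z=J_\eps u-J_\eps(u-w),
\]
and (A$_4$) gives $\|z\|_1\le\|w\|_1$. So $D$ is integrable, and
\begin{equation}\label{kato}
\int_X\sigma\cdot D\dd m\ge0\qquad\text{for every measurable $\sigma$ with $|\sigma|\le\lambda$ and $\sigma=a$ on }\Gamma .
\end{equation}

\step{C}{Proof of {\rm(a)} and {\rm(b)}.} Taking $\sigma=a-(\lambda-|a|)\sgn D$ in \eqref{kato}, we obtain
\[
\langle a,D\rangle\ge\int_X(\lambda-|a|)\,|D|\dd m\ge0 ,
\]
which proves (a). Let $r=\min\{|U|,\lambda\}$. Both $\lambda-|a|$ and $|D|$ are at least $(r-|a|)^+$. Hence
\[
\langle a,U\rangle=\|a\|^2+\langle a,D\rangle\ge\int_X\Big(|a|^2+\big((r-|a|)^+\big)^2\Big)\dd m\ge\frac12\int_Xr^2\dd m .
\]

\step{D}{Proof of {\rm(c)}.} Taking $\sigma=a$ on $\Gamma$ and $\sigma=-\lambda\sgn D$ elsewhere, we obtain
\[
\lambda\int_{X\setminus\Gamma}|D|\dd m\le\int_\Gamma a\cdot D\dd m .
\]
This has two consequences. First, the right side is at most $\lambda\int_\Gamma|D|\dd m$, so
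\[
\|D\|_1\le2\int_\Gamma|D|\dd m\le2\,m(\Gamma)^{1/2}\|D\| .
\]
Second, the right side is nonnegative, so $\lambda\,m(\Gamma)\le\int_\Gamma|U|\dd m$. Therefore
\[
(1-\theta)\lambda\,m(\Gamma)\le\int_\Gamma(|U|-\theta\lambda)\dd m\le m(\Gamma)^{1/2}\,\big\|(|U|-\theta\lambda)^+\big\|_2 .
\]
The last two displays give (c).
\end{proof}

\section{Main result: Maximal regularity of the strong solution}\label{sec3}

We begin with square integrable data and a bounded clock. Existence and the case $p=2$ are then essentially those of \cite{PR99,MR15}. We include the short argument, since we need the strong convergence of the approximate feedback processes.

\begin{theorem}\label{th-main}
Let {\rm(A$_1$)--(A$_4$)} hold. Suppose that $Q_\tau$ is bounded, that $F\in L^2_Q$ and that $\E\big(\|\eta\|^2+\varphi(\eta)\big)<\infty$. Then \eqref{bsvi} has a unique strong solution $(Y,Z,U)$, which belongs to $\mathcal S^2\times\Lambda^2\times L^2_Q$. For every $1<p\le2$,
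\begin{equation}\label{strong}
\E\int_0^\tau\|U_t\|_p^p\dd Q_t\le\frac2{p-1}\,\E\int_0^\tau\|F_t\|_p^p\dd Q_t+2\,\E\,\T_p(\eta).
\end{equation}
For every $\lambda>0$,
\begin{equation}\label{weak}
\lambda\,(\nu\otimes m)\{|U|>\lambda\}\le2\,\E\int_0^\tau\|F_t\|_1\dd Q_t+2\,\E\|\eta\|_1 .
\end{equation}
\end{theorem}

\begin{proof}
We divide the proof into four steps.

\step{A}{The penalized equation.} By Lemma \ref{lem-lip}, there is a unique $(Y^\eps,Z^\eps)\in\mathcal S^2\times\Lambda^2$ such that
\begin{equation}\label{pen}
Y^\eps_t+\int_t^\infty U_s^\eps\dd Q_s=\eta+\int_t^\infty F_s\dd Q_s-\int_t^\infty Z^\eps_s\dd W_s,\qquad U^\eps=\nabla\varphi_\eps(Y^\eps).
\end{equation}
Denote by $(\cdot,\cdot)_Q$ and $\|\cdot\|_Q$ the scalar product and the norm of $L^2_Q$. Lemma \ref{lem-convex} with $\psi=\varphi_\eps$ gives $(U^\eps,U^\eps-F)_Q\le\E\varphi(\eta)$. Hence
\begin{equation}\label{L2}
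\|U^\eps\|_Q^2\le\|F\|_Q^2+2\,\E\varphi(\eta).
\end{equation}

\step{B}{Strong convergence.} We follow Crandall and Pazy \cite{CP69}. Let $0<\delta<\eps$. It\^o's formula for $\|Y^\eps-Y^\delta\|^2$ gives $(Y^\eps-Y^\delta,U^\eps-U^\delta)_Q\le0$. By monotonicity, $(J_\eps Y^\eps-J_\delta Y^\delta,U^\eps-U^\delta)_Q\ge0$. Subtracting, we find
\[
0\ge2(\eps U^\eps-\delta U^\delta,U^\eps-U^\delta)_Q=(\eps+\delta)\|U^\eps-U^\delta\|_Q^2+(\eps-\delta)\big(\|U^\eps\|_Q^2-\|U^\delta\|_Q^2\big).
\]
Thus $\|U^\eps\|_Q$ increases as $\eps$ decreases, and $\|U^\eps-U^\delta\|_Q^2\le\|U^\delta\|_Q^2-\|U^\eps\|_Q^2$. By \eqref{L2}, $U^\eps$ converges in $L^2_Q$ to some $U$.

By \eqref{pen}, Doob's inequality and the It\^o isometry, $(Y^\eps,Z^\eps)$ converges in $\mathcal S^2\times\Lambda^2$ to some $(Y,Z)$. Also $J_\eps Y^\eps=Y^\eps-\eps U^\eps\to Y$ in $L^2_Q$. The graph of $\partial\varphi$ is closed, so $(Y,Z,U)$ is a strong solution. Inequality \eqref{L2} gives \eqref{strong} for $p=2$.

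\step{C}{The estimate at height $\lambda$.} Let $a_t=\nabla\varphi_\eps^\lambda(Y^\eps_t)$. Lemma \ref{lem-convex} with $\psi=\varphi_\eps^\lambda$ and \eqref{trivial} give
\begin{equation}\label{level}
(a,U^\eps)_Q\le\E\varphi^\lambda(\eta)+(a,F)_Q .
\end{equation}
By Lemma \ref{lem-key}(a) and (b),
\begin{equation}\label{lower}
\|a\|_Q^2\le(a,U^\eps)_Q,\qquad\frac12\int\min\{|U^\eps|,\lambda\}^2\dd(\nu\otimes m)\le(a,U^\eps)_Q .
\end{equation}
Since $|a|\le\lambda$, we have $(a,F)_Q\le\lambda\,\E\int_0^\infty\|F_t\|_1\dd Q_t$. Combine this with \eqref{level} and \eqref{lower}, and let $\eps\to0$. As $\varphi^\lambda(\eta)\le\lambda\|\eta\|_1$, we obtain \eqref{weak}.

\step{D}{Integration over the heights.} Let $1<p<2$ and put
\[
h_\lambda(r)=\max_{0\le s\le\lambda}\Big(sr-\frac{s^2}2\Big)=\begin{cases}r^2/2,&r\le\lambda,\\ \lambda r-\lambda^2/2,&r>\lambda.\end{cases}
\]
Then $a\cdot F\le\frac12|a|^2+h_\lambda(|F|)$. By the first inequality in \eqref{lower}, the term $\frac12\|a\|_Q^2$ can be absorbed in the left side of \eqref{level}. Using the second inequality in \eqref{lower} and letting $\eps\to0$, we get
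\[
\frac14\int\min\{|U|,\lambda\}^2\dd(\nu\otimes m)\le\E\varphi^\lambda(\eta)+\int h_\lambda(|F|)\dd(\nu\otimes m).
\]
Multiply by $2p(2-p)\lambda^{p-3}$ and integrate over $\lambda\in(0,\infty)$. In view of \eqref{mellin} and of
\[
\int_0^\infty\lambda^{p-3}h_\lambda(r)\dd\lambda=\frac{r^p}{p(p-1)(2-p)},
\]
the result is \eqref{strong}.
\end{proof}

The constants do not depend on the bound for $Q_\tau$. This allows us to construct strong solutions without square integrability, without $\E\varphi(\eta)<\infty$, and without any moment of $\tau$ or $Q_\tau$.

\begin{theorem}\label{th-exist}
In the abstract case, let {\rm(A$_1$)--(A$_3$)} hold and let $1<p\le2$. Suppose that
\[
\E\Big[\|\eta\|^p+\T_p(\eta)+\int_0^\tau\|F_t\|^p\dd Q_t+\Big(\int_0^\tau\|F_t\|\dd Q_t\Big)^p\Big]<\infty .
\]
Then \eqref{bsvi} has a unique strong solution. It belongs to $\mathcal S^p\times\Lambda^p\times L^p_Q$ and satisfies \eqref{strong}.
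\end{theorem}

\begin{proof}
Only the existence and the estimate have to be proved.

\step{A}{Approximation of the data.} Put
\[
\eta^n=\one_{\{\|\eta\|\le n\}}J_{1/n}\eta,\qquad F^n=\one_{\{\|F\|\le n\}}F,\qquad Q^n=Q\wedge n,\qquad\sigma_n=\inf\{t:Q_t>n\}.
\]
Both $\eta^n$ and $\varphi(\eta^n)$ are bounded. By Lemma \ref{lem-trace} and \eqref{yosida}(b), we have $\|\eta^n\|\le\|\eta\|$, $\T_p(\eta^n)\le\T_p(\eta)$, and $\eta^n\to\eta$ in $L^p(\Omega;H)$.

Let $(Y^n,Z^n,U^n)$ be the solution given by Theorem \ref{th-main} for the data $(\eta^n,F^n,Q^n)$. We set $U^n=0$ after $\sigma_n$, where $Q^n$ is constant. Then $\E\int_0^\infty\|U^n_t\|^p\dd Q_t$ is at most the right side of \eqref{strong}.

\step{B}{Convergence of $(Y^n,Z^n)$.} Let $R=\|\eta\|+\int_0^\infty\|F_t\|\dd Q_t$ and $B_n=\{\sigma_n<\infty\}\in\F_{\sigma_n}$. By (A$_1$), $\PP(B_n)\to0$. Since $\langle Y^k,U^k\rangle\ge0$, Lemma \ref{lem-apriori} on $[\sigma_n,\infty]$ gives
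\[
\sup_k\E\,\one_{B_n}\Big[\sup_{t\ge\sigma_n}\|Y^k_t\|^p+\Big(\int_{\sigma_n}^\infty\|Z^k_t\|^2\dd t\Big)^{p/2}\Big]\le C_p\,\E\,\one_{B_n}R^p\longrightarrow0 .
\]
Outside $B_n$ we have $Y^k_{\sigma_n}=\eta^k$. Hence $\sup_{k\ge n}\E\|Y^k_{\sigma_n}-Y^n_{\sigma_n}\|^p\to0$.

For $k\ge n$, both clocks coincide with $Q$ on $[0,\sigma_n]$. On this interval we apply Lemma \ref{lem-apriori} to $Y^k-Y^n$, with $\mathrm dN=\|F^k-F^n\|\dd Q$. Together with the previous display, this shows that $(Y^n,Z^n)$ is Cauchy in $\mathcal S^p\times\Lambda^p$. Let $(Y,Z)$ be its limit.

\step{C}{Identification of the limit.} Along a subsequence, $U^n\rightharpoonup U$ weakly in $L^p_Q$ and $\sup_t\|Y^n_t-Y_t\|\to0$ a.s. Estimate \eqref{strong} follows by weak lower semicontinuity. By H\"older's inequality and (A$_1$), $\int_0^\infty\|U_t\|\dd Q_t<\infty$ a.s.

For fixed $k$ and $t$, the map $G\mapsto\int_0^{t\wedge\sigma_k}G_s\dd Q_s$ is linear and bounded from $L^p_Q$ to $L^p(\Omega;H)$. So the equation passes to the limit on $[0,\sigma_k]$. Since $Y_\infty=\eta$ and, a.s., $\sigma_k=\infty$ for large $k$, it holds on $[0,\infty]$.

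Let $b\in\partial\varphi(v)$. Let $B$ be a measurable subset of some stochastic interval $[0,\sigma_k]$, on which $Y$ is bounded and $Y^n\to Y$ uniformly. Since $\nu(B)<\infty$, we have $\one_B(Y^n-v)\to\one_B(Y-v)$ in $L^{p/(p-1)}(\nu;H)$. Hence
\[
\int_B\langle U-b,Y-v\rangle\dd\nu=\lim_n\int_B\langle U^n-b,Y^n-v\rangle\dd\nu\ge0 .
\]
By Egorov's theorem, countably many such sets cover $\nu$-almost everything. So $\langle U-b,Y-v\rangle\ge0$ $\nu$-a.e. Let $(v,b)$ run over a countable dense subset of the graph of $\partial\varphi$. By maximality, $U\in\partial\varphi(Y)$ $\nu$-a.e.
\end{proof}

Generators depending on the solution can now be added by a fixed point argument. Let $\alpha$ be a progressively measurable process with $0\le\alpha\le1$ and $\alpha_t\dd Q_t\le\mathrm dt$. For example, $Q_t=t+A_t$ and $\alpha=\mathrm dt/\mathrm dQ$, as in \cite{MR15}. Let $\Phi(t,y,z)$ be progressively measurable, with
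\[
\|\Phi(t,y,z)-\Phi(t,y',z')\|\le\ell\big(\|y-y'\|+\alpha_t\|z-z'\|\big).
\]

\begin{corollary}\label{cor-gen}
In the abstract case, let $1<p\le2$ and $Q_\tau\le T$. Suppose that $\Phi(\cdot,0,0)\in L^p_Q$ and $\E(\|\eta\|^p+\T_p(\eta))<\infty$. Then \eqref{bsvi} with $F_t=\Phi(t,Y_t,Z_t)$ has a unique strong solution in $\mathcal S^p\times\Lambda^p\times L^p_Q$.
\end{corollary}

\begin{proof}
Let $(y,z)\in\mathcal S^p\times\Lambda^p$. Since $p\le2$,
\[
\int_0^\infty\alpha_t^p\|z_t\|^p\dd Q_t\le T^{1-p/2}\Big(\int_0^\infty\|z_t\|^2\dd t\Big)^{p/2}.
\]
So $\Phi(\cdot,y,z)\in L^p_Q$, and Theorem \ref{th-exist} defines a map $(y,z)\mapsto(Y,Z)$.

Let $\rho_k=\inf\{t:Q_t\ge k\delta\}$ and $N\delta>T$. For $k<N$, let $d_k$ be the seminorm of $\mathcal S^p\times\Lambda^p$ restricted to $[\rho_k,\infty]$, and put $d_N=0$. By Lemma \ref{lem-apriori}, differences of inputs and outputs satisfy
\[
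d_k(\Delta Y,\Delta Z)\le C\ell\Big[(\delta+\sqrt\delta)\,d_k(\Delta y,\Delta z)+(T+\sqrt T)\,d_{k+1}(\Delta y,\Delta z)\Big],
\]
with $C=C(p)$. Choose $\delta$ so that $C\ell(\delta+\sqrt\delta)\le\frac14$, and put $M=1+4C\ell(T+\sqrt T)$. The map is then a contraction for the equivalent norm $\sum_{k<N}M^kd_k$.
\end{proof}

\begin{remark}
The normalization in (A$_3$) is harmless when $Q_\tau$ is bounded. If $\varphi$ is proper, convex and l.s.c., and $b\in\partial\varphi(v)$, we replace $\varphi$ by $\varphi(v+\cdot)-\varphi(v)-\langle b,\cdot\rangle$. This preserves (A$_4$), and replaces $(Y,U,F,\eta)$ by $(Y-v,U-b,F-b,\eta-v)$.

Unlike \cite{MR15}, we use the same potential for the absolutely continuous and the singular parts of $Q$. This is the situation in all the applications given there.
\end{remark}

\section{Exponents greater than two}\label{sec4}

\subsection{Deterministic gradient flows}

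Put
\[
K_p=\frac2{p-1}\quad\text{for }1<p\le2,\qquad K_p=8p\quad\text{for }p>2 .
\]

\begin{theorem}\label{th-det}
Let {\rm(A$_3$)} and {\rm(A$_4$)} hold, and let $0<T<\infty$ and $1<p<\infty$.
\begin{enumerate}
\item[\rm(i)] If $f\in L^2(0,T;H)$ and $\varphi(u_0)<\infty$, the strong solution of \eqref{flow} satisfies
\begin{equation}\label{det}
\int_0^T\|U(t)\|_p^p\dd t\le K_p^p\int_0^T\|f(t)\|_p^p\dd t+4p\,\T_p(u_0).
\end{equation}
\item[\rm(ii)] In the abstract case, let $f\in L^p(0,T;H)$ and $u_0\in H$. Then \eqref{flow} has a strong solution in $W^{1,p}(0,T;H)$ if and only if
\begin{equation}\label{tracecond}
\int_0^1\|\nabla\varphi_h(u_0)\|^p\dd h<\infty .
\end{equation}
In that case \eqref{det} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\tau=T$, $Q_t=t\wedge T$, $F_t=f(T-t)$ and $\eta=u_0$ in Section \ref{sec3}. All the approximations used there are then deterministic, so $Z=0$, and $u(t)=Y_{T-t}$ solves \eqref{flow}. For $p\le2$, Theorems \ref{th-main} and \ref{th-exist} give (i) and the sufficiency in (ii). In Steps A and B we prove (i) for $p>2$.

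\step{A}{A good-$\lambda$ inequality.} Let $\|\cdot\|_T$ denote the $L^2$-norm on $(0,T)\times X$. Let $u^\eps$ solve
\[
(u^\eps)'+U^\eps=f,\qquad U^\eps=\nabla\varphi_\eps(u^\eps),\qquad u^\eps(0)=u_0 .
\]
By Step B of the proof of Theorem \ref{th-main}, $\|U^\eps-U\|_T\to0$.

Fix $\lambda>0$ and put $D(t)=\nabla(\varphi_\eps-\varphi_\eps^\lambda)(u^\eps(t))$ and $I_\eps(\lambda)=(\varphi_\eps-\varphi_\eps^\lambda)(u_0)$. The function $\varphi_\eps-\varphi^\lambda_\eps$ is nonnegative and has a Lipschitz gradient. So the chain rule gives
\[
\int_0^T\langle D,U^\eps\rangle\dd t\le I_\eps(\lambda)+\int_0^T\langle D,f\rangle\dd t .
\]
By Lemma \ref{lem-key}(a), $\langle D,U^\eps\rangle\ge\|D\|^2$. Let
\[
\theta=1-\frac1p,\qquad\delta=\frac1{8p},\qquad\text{so that}\quad\frac{2\delta}{1-\theta}=\frac14 .
\]
From $|f|\le(|f|-\delta\lambda)^++\delta\lambda$ and Lemma \ref{lem-key}(c), we get
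\[
\langle D,f\rangle\le\|D\|\Big(\big\|(|f|-\delta\lambda)^+\big\|_2+\frac14\big\|(|U^\eps|-\theta\lambda)^+\big\|_2\Big).
\]
We integrate in time and use that $x^2\le I+xy$ implies $x\le\sqrt I+y$ for nonnegative numbers. This gives
\[
\|D\|_T\le\sqrt{I_\eps(\lambda)}+\big\|(|f|-\delta\lambda)^+\big\|_T+\frac14\big\|(|U^\eps|-\theta\lambda)^+\big\|_T .
\]
Since $|U^\eps-D|\le\lambda$, we have $|D|\ge(|U^\eps|-\lambda)^+$. Put $G(\lambda)=\|(|U|-\lambda)^+\|_T$ and $I(\lambda)=\varphi(u_0)-\varphi^\lambda(u_0)$. Letting $\eps\to0$, we arrive at
\begin{equation}\label{goodlambda}
G(\lambda)\le\sqrt{I(\lambda)}+\big\|(|f|-\delta\lambda)^+\big\|_T+\frac14G(\theta\lambda).
\end{equation}

\step{B}{Integration over the heights.} Let $N_R$ be the norm of $G$ in $L^2((0,R),\lambda^{p-3}\mathrm d\lambda)$. It is finite, because $G\le\|U\|_T$ and $p>2$. In the same space, the norm of $G(\theta\,\cdot)$ is at most
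\[
\theta^{1-p/2}N_R\le\sqrt e\,N_R\le2N_R .
\]
Moreover,
\[
\int_0^\infty\lambda^{p-3}\big((r-\lambda)^+\big)^2\dd\lambda=c_pr^p,\qquad c_p=\frac2{p(p-1)(p-2)},
\]
and $\int_0^\infty\lambda^{p-3}I(\lambda)\dd\lambda=\frac{p-1}2c_p\T_p(u_0)$. So \eqref{goodlambda} and the triangle inequality give
\[
N_R\le\Big(\frac{p-1}2c_p\T_p(u_0)\Big)^{1/2}+\Big(c_p\delta^{2-p}\int_0^T\|f\|_p^p\dd t\Big)^{1/2}+\frac12N_R .
\]
As $R\to\infty$, $N_R^2$ increases to $c_p\int_0^T\|U\|_p^p\dd t$. We conclude that
\[
\int_0^T\|U\|_p^p\dd t\le4(p-1)\T_p(u_0)+8(8p)^{p-2}\int_0^T\|f\|_p^p\dd t ,
\]
which implies \eqref{det}.

\step{C}{The initial values.} Let $p>2$ in (ii). Then $f\in L^2(0,T;H)$. By Lemma \ref{lem-trace}, condition \eqref{tracecond} implies that $\T_p(u_0)$ and $\varphi(u_0)$ are finite. So the sufficiency follows from (i).

Conversely, let $1<p<\infty$ and let $u\in W^{1,p}(0,T;H)$ be a strong solution. Then $U=f-u'\in L^p(0,T;H)$. By \eqref{yosida}(a) and (d), for a.e. $h\in(0,T)$,
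\[
\|\nabla\varphi_h(u_0)\|\le\|\nabla\varphi_h(u(h))\|+\frac{\|u(h)-u_0\|}h\le\|U(h)\|+\frac1h\int_0^h\|u'(s)\|\dd s .
\]
Hardy's inequality and the monotonicity in $h$ give \eqref{tracecond}.
\end{proof}

\begin{remark}
Suppose that $u_0=0$, $m(X)<\infty$ and $f$ is bounded and nonzero. Since $K_p$ grows linearly, $\exp(c|U|/\|f\|_\infty)$ is integrable on $(0,T)\times X$ for a universal $c>0$. At the other end of the scale, \eqref{weak} applies to \eqref{flow}.

Lamberton's linear theorem also gives estimates in $L^r(0,T;L^p)$ for arbitrary $r,p\in(1,\infty)$. Theorem \ref{th-det} gives the cases $r=p$ and $p=2$. We leave the other mixed norms open.
\end{remark}

\subsection{Failure in the stochastic case}

For $p>2$ the set $\{\T_p<\infty\}$ need not be convex. A conditional expectation can therefore leave it, and this destroys the estimate.

\begin{theorem}\label{th-counter}
Let $H=\R^2$, $\tau=3$, $Q_t=t\wedge3$, $\eta=0$, and let $W$ be a real Brownian motion. There are a function $\varphi$ satisfying {\rm(A$_3$)} and a bounded progressively measurable process $F$ such that the strong solution of \eqref{bsvi} satisfies
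\[
\E\int_0^3|U_t|^p\dd t=\infty\qquad\text{for every }p>2 .
\]
\end{theorem}

\begin{proof}
\step{A}{The potential.} Put
\[
\vartheta(s)=1-\frac2{2-\log(1-|s|)}\ \ \text{ if }|s|<1,\qquad\vartheta(\pm1)=1,\qquad\vartheta(s)=\infty\ \ \text{ if }|s|>1 .
\]
On $(0,1)$, the derivative $\vartheta'(s)=2(1-s)^{-1}(2-\log(1-s))^{-2}$ is positive and increasing. So $\vartheta$ is convex and l.s.c., $\vartheta(0)=0$, and $\vartheta(s)\le s$ on $[0,1]$. We take
\[
\varphi(y_1,y_2)=\max\{|y_1|,\vartheta(y_2)\}.
\]

Let $v$ be the decreasing solution of $v'=-\vartheta'(v)$ with $v(0)=1$, extended by zero after it reaches zero. Then $u=(0,v)$ is the strong solution of \eqref{flow} with $f=0$ and $u_0=(0,1)$. For every $p>2$,
\begin{equation}\label{blow}
\int_0^{1/2}|u'(t)|^p\dd t=\int_{v(1/2)}^1\vartheta'(s)^{p-1}\dd s=\infty .
\end{equation}

\step{B}{A late choice between two regular points.} For $0<\delta<\frac12$, put
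\[
\varsigma=\sgn(W_2-W_{2-\delta}),\qquad F^\delta_t=(2\varsigma,1)\,\one_{[2,3]}(t).
\]
Let $(Y^\delta,Z^\delta,U^\delta)$ be the corresponding strong solution. For $s\in[0,1]$ we have $(\varsigma,0)\in\partial\varphi(\varsigma s,s)$, because $\varphi(y)\ge\varsigma y_1$ with equality at $(\varsigma s,s)$. By uniqueness,
\[
Y^\delta_t=(3-t)(\varsigma,1),\qquad U^\delta_t=(\varsigma,0)\qquad\text{on }[2,3].
\]

The data depend only on the increments of $W$ after time $2-\delta$. The same is true of the Picard iterates of Lemma \ref{lem-lip} started from zero, and hence of the solution. Thus $Y^\delta$ and $U^\delta$ are deterministic on $[0,2-\delta]$. By \eqref{L2}, $\E\int_0^3|U^\delta_t|^2\dd t\le5$. Taking expectations in the equation on $[2-\delta,2]$, we find
\[
\big|Y^\delta_{2-\delta}-(0,1)\big|\le\E\int_{2-\delta}^2|U_t^\delta|\dd t\le\sqrt{5\delta}.
\]

The function $u^\delta(t)=Y^\delta_{2-\delta-t}$, $0\le t\le\frac12$, solves \eqref{flow} with $f=0$. The flow is nonexpansive, so $u^\delta\to u$ uniformly as $\delta\to0$. By \eqref{blow} and weak lower semicontinuity,
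\[
\int_1^{2-\delta}|U^\delta_t|^p\dd t\ge\int_0^{1/2}|(u^\delta)'(t)|^p\dd t\longrightarrow\infty\qquad(\delta\to0)
\]
for every $p>2$.

\step{C}{Superposition.} Choose $\delta_n$ such that $\int_1^{2-\delta_n}|U^{\delta_n}_t|^{2+1/n}\dd t\ge4^n$. Let $(B_n)_{n\ge1}$ be a partition of $\Omega$ into sets of $\F_1$ with $\PP(B_n)=2^{-n}$, and put $F=\sum_n\one_{B_n}F^{\delta_n}$. Then $|F|\le\sqrt5$.

By Lemma \ref{lem-apriori} with $\sigma=1$, the corresponding solution coincides with $(Y^{\delta_n},Z^{\delta_n},U^{\delta_n})$ on $B_n\times[1,3]$. If $2+1/n\le p$, then $|U|^p\ge|U|^{2+1/n}-1$. Hence $\E\int_0^3|U_t|^p\dd t\ge2^{-n}(4^n-1)$ for all large $n$.
\end{proof}

\section{Examples}\label{sec5}

We first recall a criterion for (A$_4$), which is due to B\'enilan and Crandall \cite{BC91}. Let $H_0=\R$ and $\beta_\delta(r)=\max\{-\delta,\min\{r,\delta\}\}$.

\begin{lemma}\label{lem-BC}
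Assumption {\rm(A$_4$)} holds if, for all $u,v\in\Dom\varphi$ and $\delta>0$,
\begin{equation}\label{BC}
\varphi\big(u-\beta_\delta(u-v)\big)+\varphi\big(v+\beta_\delta(u-v)\big)\le\varphi(u)+\varphi(v).
\end{equation}
\end{lemma}

\begin{proof}
Let $u=J_\eps f$, $v=J_\eps g$ and $\beta=\beta_\delta(u-v)$. Write the subdifferential inequalities at $u$ and at $v$, with the test points $u-\beta$ and $v+\beta$. Adding them and using \eqref{BC}, we obtain
\[
\langle u-v,\beta\rangle\le\langle f-g,\beta\rangle\le\delta\|f-g\|_1 .
\]
Divide by $\delta$ and let $\delta\downarrow0$.
\end{proof}

In what follows $\D\subset\R^d$ is a bounded Lipschitz domain.

\begin{example}[Quasilinear backward SPDEs]\label{ex1}
Let $H=L^2(\D)$ and $1<q<\infty$. Let $e(x,\xi)$ be finite, measurable in $x$ and convex in $\xi\in\R^d$, with $e(x,0)=0$ and $e(x,\xi)\ge c|\xi|^q$ for some $c>0$. Let $j,k:\R\to[0,\infty]$ be convex and l.s.c., with $j(0)=k(0)=0$. Put
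\[
\varphi(u)=\int_\D\big[e(x,\nabla u)+j(u)\big]\dd x+\int_{\partial\D}k(u)\dd\mathcal H^{d-1}\qquad\text{if }u\in W^{1,q}(\D),
\]
and $\varphi(u)=\infty$ otherwise. Then (A$_3$) holds.

Passing from $(u,v)$ to the pair in \eqref{BC} exchanges the two gradients on $\{|u-v|<\delta\}$ and leaves them unchanged elsewhere. It also moves the two values towards each other while preserving their sum. So \eqref{BC} holds.

The BSVI is the variational form of the backward equation
\[
-\mathrm dY+\big[-\operatorname{div}\partial_\xi e(x,\nabla Y)+\partial j(Y)\big]\dd Q\ni F\dd Q-Z\dd W ,
\]
with the nonlinear Neumann condition defined by $\partial k$. The Dirichlet condition corresponds to the convex indicator function of $\{0\}$. The first two examples of \cite{MR15} have $e=\frac12|\xi|^2$.

Under the assumptions of Theorem \ref{th-main}, the term $U$ in square brackets satisfies
\[
\E\int_0^\tau\!\!\int_\D|U|^p\dd x\dd Q\le\frac2{p-1}\,\E\int_0^\tau\!\!\int_\D|F|^p\dd x\dd Q+2\,\E\,\T_p(\eta),\qquad1<p\le2 .
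\]
\end{example}

\begin{example}[The parabolic $q$-Laplace equation]
Let $1<q<\infty$ and $f\in L^2((0,T)\times\D)$. Let $u$ solve
\[
\partial_tu-\operatorname{div}\big(|\nabla u|^{q-2}\nabla u\big)=f\quad\text{in }(0,T)\times\D,\qquad u(0)=0,
\]
with homogeneous Dirichlet or Neumann conditions. By Example \ref{ex1} and Theorem \ref{th-det},
\begin{equation}\label{qlap}
\big\|\operatorname{div}(|\nabla u|^{q-2}\nabla u)\big\|_{L^p}\le K_p\|f\|_{L^p},\qquad\|\partial_tu\|_{L^p}\le(1+K_p)\|f\|_{L^p}
\end{equation}
for every $1<p<\infty$, the norms being taken on $(0,T)\times\D$. By \eqref{weak}, the set where $|\operatorname{div}(|\nabla u|^{q-2}\nabla u)|>\lambda$ has measure at most $2\|f\|_{L^1}/\lambda$. The constants are independent of $q$, $d$, $\D$ and $T$.

The same bounds hold for every energy of Example \ref{ex1}. They hold for the total variation flow, $\varphi(u)=\int_\D|Du|$: here \eqref{BC} follows from the Sobolev case by strict approximation and lower semicontinuity. They also hold for the nonlocal energies
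\[
\varphi(u)=\iint|u(x)-u(y)|^q\,\gamma(x,y)\dd x\dd y,\qquad1\le q<\infty,
\]
with any measurable kernel $\gamma\ge0$. In this case \eqref{BC} follows from the convexity of $|\cdot|^q$, since $\beta_\delta$ is nondecreasing and $1$-Lipschitz.
\end{example}

\begin{example}[Porous media and Stefan equations]
We use the abstract case with $H=H^{-1}(\D)$, the dual of $H_0^1(\D)$ for the norm $\|\nabla\cdot\|_{L^2}$. Let $j:\R\to[0,\infty)$ be convex, with $j(0)=0$ and $j(r)/|r|\to\infty$ as $|r|\to\infty$. Put $\varphi(u)=\int_\D j(u)\dd x$ for $u\in L^1(\D)\cap H$, and $\varphi(u)=\infty$ otherwise.

By \cite{Br71}, (A$_3$) holds, and the elements of $\partial\varphi(u)$ are the distributions $-\Delta v$ with $v\in H_0^1(\D)$ and $v\in\partial j(u)$ a.e. Under the assumptions of Theorem \ref{th-exist}, the equation
\[
-\mathrm dY-\Delta V\dd Q=F\dd Q-Z\dd W,\qquad V\in\partial j(Y),\qquad Y_\tau=\eta,
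\]
therefore has a unique strong solution, and
\[
\E\int_0^\tau\|\nabla V_t\|_{L^2}^p\dd Q_t\le\frac2{p-1}\,\E\int_0^\tau\|F_t\|_{H^{-1}}^p\dd Q_t+2\,\E\,\T_p(\eta),\qquad1<p\le2 .
\]
For deterministic data, Theorem \ref{th-det} gives the corresponding estimate for all $1<p<\infty$.
\end{example}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}

The three facts below are standard; see \cite{BDHPS,PR98,PR14} and the appendix of \cite{MR15}. We recall the arguments in the form needed here.

\begin{lemma}\label{lem-apriori}
Let $p>1$ and let $\sigma\le\rho\le\infty$ be stopping times. Let $Y\in\mathcal S^p$ satisfy $\mathrm dY=-\mathrm dK+Z\dd W$ on $[\sigma,\rho]$, where $K$ is continuous, adapted and of finite variation, and $\int_\sigma^\rho\|Z_t\|^2\dd t<\infty$ a.s. Suppose that $\langle Y,\mathrm dK\rangle\le\|Y\|\dd N$ on $[\sigma,\rho]$ for a continuous, adapted, nondecreasing process $N$. Then
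\[
\E^{\F_\sigma}\Big[\sup_{\sigma\le t\le\rho}\|Y_t\|^p+\Big(\int_\sigma^\rho\|Z_t\|^2\dd t\Big)^{p/2}\Big]\le C_p\,\E^{\F_\sigma}\big[\|Y_\rho\|^p+(N_\rho-N_\sigma)^p\big].
\]
\end{lemma}

\begin{proof}
Apply It\^o's formula to the convex function $(\delta+\|y\|^2)^{1/2}$, localize, and let $\delta\to0$. This gives
\[
\|Y_t\|\le\E^{\F_t}\big[\|Y_\rho\|+N_\rho-N_\sigma\big]\qquad\text{on }[\sigma,\rho].
\]
Doob's inequality then bounds $Y^*=\sup_{[\sigma,\rho]}\|Y\|$.

For stopping times $\rho'\in[\sigma,\rho]$, It\^o's formula for $\|Y\|^2$ gives
\[
\int_\sigma^{\rho'}\|Z_t\|^2\dd t\le(Y^*)^2+2Y^*(N_\rho-N_\sigma)+2\Big|\int_\sigma^{\rho'}\langle Y_t,Z_t\dd W_t\rangle\Big| .
\]
Take $\rho'$ in a localizing sequence. The Burkholder--Davis--Gundy and Young inequalities give the bound on $Z$.
\end{proof}

In the last two lemmas we assume that $Q_\infty\le T$ for a constant $T$.

\begin{lemma}\label{lem-convex}
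Let $(Y,Z)\in\mathcal S^2\times\Lambda^2$ and $G\in L^2_Q$ satisfy $\mathrm dY=G\dd Q+Z\dd W$. If $\psi:H\to[0,\infty)$ is convex and has a Lipschitz gradient, then
\[
\E\int_0^\infty\langle\nabla\psi(Y_t),G_t\rangle\dd Q_t\le\E\psi(Y_\infty).
\]
\end{lemma}

\begin{proof}
For $s<t$, convexity gives
\[
\E\psi(Y_t)-\E\psi(Y_s)\ge\E\big\langle\nabla\psi(Y_s),Y_t-Y_s\big\rangle=\E\int_s^t\langle\nabla\psi(Y_s),G_r\rangle\dd Q_r .
\]
Sum over a partition of $[0,n]$, let the mesh tend to zero, and then let $n\to\infty$. Dominated convergence applies, because $\sup_t\|Y_t\|$ and $\int_0^\infty\|G_t\|\dd Q_t$ are square integrable. Finally, $\psi(Y_0)\ge0$.
\end{proof}

\begin{lemma}\label{lem-lip}
If $\eta\in L^2(\Omega;H)$ and $F\in L^2_Q$, then equation \eqref{pen} has a unique solution in $\mathcal S^2\times\Lambda^2$. It is the limit of the Picard iterates.
\end{lemma}

\begin{proof}
For $y\in L^2_Q$, put $Y_t=\E^{\F_t}\big[\eta+\int_t^\infty(F_s-\nabla\varphi_\eps(y_s))\dd Q_s\big]$. For $\gamma>0$, the Cauchy--Schwarz inequality gives
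\[
e^{\gamma Q_t}\Big(\int_t^\infty\|\Delta y_s\|\dd Q_s\Big)^2\le\frac1\gamma\int_0^\infty e^{\gamma Q_s}\|\Delta y_s\|^2\dd Q_s .
\]
Hence, by optional projection,
\[
\E\int_0^\infty e^{\gamma Q_t}\|\Delta Y_t\|^2\dd Q_t\le\frac T{\gamma\eps^2}\,\E\int_0^\infty e^{\gamma Q_t}\|\Delta y_t\|^2\dd Q_t .
\]
For large $\gamma$, the map $y\mapsto Y$ is a contraction. The martingale representation theorem provides $Z$.
\end{proof}

\end{document}
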